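\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\a{\alpha}\def\b{\beta}\def\g{\gamma}\def\G{\Gamma}
\def\e{\varepsilon}\def\l{\lambda}\def\L{\Lambda}\def\s{\sigma}
\def\U{\Upsilon}\def\f{\varphi}
\def\bC{{\bf C}}\def\cP{{\mathcal P}}\def\cD{{\mathcal D}}\def\cE{{\mathcal E}}
\def\E{\mathbb{E}}\def\Pr{\mathbb{P}}
\def\Var{\mathrm{Var}}\def\Po{\mathrm{Po}}\def\dd{\mathrm{d}}\def\tv{d_{\rm TV}}

\begin{document}
\title{Minimum-weight paths under correlated random cost-constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Give each edge of $K_n$ a random weight and $r$ random costs, and look for the lightest path between two given vertices that respects a budget on each cost. Frieze, Pegden, Sorkin and Tkocz found its weight up to a constant factor when weights and costs are independent powers of exponentials. We find the asymptotic value and the law of the fluctuations, for every $r$, all positive powers, and budgets down to the feasibility threshold, which we also locate. This follows from results that allow the weight and costs of an edge to be dependent. For an arbitrary joint distribution, and for budgets at which the first moment is not too large, the number of feasible paths is asymptotically Poisson with an explicit random mean. Under a growth condition that cannot be omitted, a feasible path exists with high probability as soon as the first moment tends to infinity.
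\end{abstract}

\section{Introduction}
Each edge $e$ of $K_n$ carries a vector $X(e)=(w(e),c_1(e),\ldots,c_r(e))$, consisting of a weight and $r$ costs. These vectors are independent copies of a random $X\in[0,\infty]^d$, where $d=r+1$ is fixed and coordinates are numbered $0,\ldots,r$. The coordinates may be dependent and the law of $X$ may vary with $n$. An infinite coordinate represents a missing edge. The {\em total} of a path $P$ is $X(P)=\sum_{e\in P}X(e)$, and $\cP(1,n)$ is the set of paths from $1$ to $n$. For budgets $\bC=(C_1,\ldots,C_r)$, which may also vary with $n$, we study the following problem.

\medskip\noindent
{\bf Constrained Minimum Weight Path (CMWP)}:
\[
w^*(\bC)=\min\{w(P):P\in\cP(1,n),\ c_i(P)\le C_i,\ i=1,\ldots,r\},\qquad\min\emptyset=\infty.
\]

Let $Z_E$ be exponential with mean one and let $\U=\prod_iC_i$. Frieze, Pegden, Sorkin and Tkocz \cite[Theorem 1]{FPST} considered independent weights $Z_E^\a$ and costs $Z_E^\b$ with $\a,\b\le1$. They proved that with high probability (w.h.p.)
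\begin{equation}\label{old}
w^*(\bC)=\Theta\left(\frac{\log^{r\a/\b+1}n}{n^\a\U^{\a/\b}}\right)
\quad\text{if }n\U^{1/\b}\gg\log^{r/\b}n\text{ and all }C_i\le10\log n.
\end{equation}
They asked for tight bounds, and for results that permit correlation between weight and cost. Frieze and Tkocz \cite{FT} found the constant for $r=1$, uniform weights and costs, and a budget between about $\log^2n/n$ and a constant. They sketched an extension to $\a=\b<1$ and left several constraints open. Bennett, Frieze and Pegden \cite{BFP} found the constant for a single independent $0/1$ cost.

Limit laws are known for the unconstrained problem. For $K_n$ see Janson \cite{Jan}, Bhamidi and van der Hofstad \cite{BH}, and Eckhoff, Goodman, van der Hofstad and Nardi \cite{EGHN}. For sparse random graphs see Bhamidi, van der Hofstad and Hooghiemstra \cite{BHH}, Daly, Schulte and Shneer \cite{DSS}, and Ma and Maillard \cite{MM}.

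We answer both questions of \cite{FPST} for paths. We begin with general distributions and return to \eqref{old} in Theorem \ref{th4}. We write $x\approx y$ for $x=(1+o(1))y$ and $x\gg y$ for $x/y\to\infty$. Vectors are compared coordinatewise.

Let $b=(t,\bC)\in[0,\infty)^d$. Call $P\in\cP(1,n)$ {\em feasible} if $X(P)\le b$, and let $N$ be the number of feasible paths. Thus $w^*(\bC)\le t$ if and only if $N>0$. Let $S_k=X_1+\cdots+X_k$ be a sum of independent copies of $X$, and put
\[
F(y)=\Pr(X\le y),\qquad \l_k(y)=n^{k-1}\Pr(S_k\le y),\qquad \L(y)=\sum_{k\ge0}\l_k(y).
\]
Then $\E N\le\L(b)$ is the usual first moment bound.

Let $\nu$ be $n$ times the law of $X$, restricted to $[0,\infty)^d$. Consider the branching random walk that starts with one particle at $0$, and in which the steps from each particle to its children form an independent Poisson process of intensity $\nu$. A particle $u$ has generation $|u|$ and position $x_u$. With $u$ and $v$ ranging over the particles of two independent such walks, let
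\[
Y=\sum_{u,v}\left(\frac{1_{\{x_u+x_v\le b\}}}{n}-F(b-x_u-x_v)\right),\qquad Y^+=\max\{Y,0\}.
\]
Each walk has $n\L(b)$ particles in $[0,b]$ on average, so the sum is finite when $\L(b)<\infty$. To see why $Y$ should count paths, note that a path with $k$ edges can be cut at $k+1$ vertices and at $k$ edges.

\begin{theorem}\label{th1}
Let $X$ have any distribution. If $\L(b)\le n^{1/100}$ and $F(b)\to0$, then the total variation distance $\tv(N,\Po(Y^+))$ tends to $0$. Moreover,
\[
\Pr(w^*(\bC)>t)=\E e^{-Y^+}+o(1)\ge e^{-\L(b)}-o(1).
\]
\end{theorem}
Here $\Po(Y^+)$ is Poisson with random mean $Y^+$. The condition $F(b)\to0$ says only that the single edge $\{1,n\}$ is unlikely to be feasible. For large $\L(b)$ we need a growth condition.
\begin{itemize}
\item[(G)] For every $M$ there is an integer $L(M)$ such that, for all large $n$ and all $y$, $nF(y)\ge1/2$ implies $nF(L(M)y)\ge M$.
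\end{itemize}

\begin{theorem}\label{th2}
If {\rm(G)} holds and $\L(b)\to\infty$, then w.h.p.\ $w^*(\bC)\le t$.
\end{theorem}
So under (G) the first moment gives the exact threshold, and Theorem \ref{th1} describes the window $\L(b)=\Theta(1)$. Condition (G) holds, for example, for every log-concave law. In Section \ref{mgd} we show that it cannot be omitted.

The answer simplifies under a doubling condition.
\begin{itemize}
\item[(D)] There is a constant $\kappa$ such that $nF(2y)\le\kappa(1+nF(y))$ for all $n$ and $y$.
\end{itemize}
For $\theta\in[0,\infty)^d$ put
\[
\f(\theta)=\int e^{-\theta\cdot x}\nu(\dd x),\qquad h(b)=\inf\{\theta\cdot b:\ \theta\ge0,\ \f(\theta)\le1\}.
\]
If $\f(\theta)=1$, let $W_\theta$ be the limit of the martingale $\sum_{|u|=m}e^{-\theta\cdot x_u}$ of Biggins \cite{Big}. A prime denotes the corresponding object for the second walk.

\begin{theorem}\label{th3}
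Assume {\rm(G)} and {\rm(D)}, and let $b\in(0,\infty)^d$.
\begin{enumerate}[(a)]
\item Fix $\e>0$. If $h(b)\le(1-\e)\log n$ then w.h.p.\ $N=0$. If $h(b)\ge(1+\e)\log n$ then w.h.p.\ $N>0$.
\item If $\L(b)=\Theta(1)$, then there is $\theta\ge0$ with $\f(\theta)=1$ and $\theta\cdot b\approx\log n$. For any such $\theta$,
\[
\tv\big(N,\Po(\L(b)W_\theta W'_\theta)\big)\to0.
\]
\end{enumerate}
\end{theorem}

Now let the weight and costs be independent, distributed as $Z_E^\a$ and $Z_E^\b$. Put
\[
\g_0=\frac1\a,\quad \g_1=\cdots=\g_r=\frac1\b,\quad A=\sum_{i=0}^r\g_i,\quad
B=\prod_{i=0}^r\G(1+\g_i)\Big(\frac A{\g_i}\Big)^{\g_i},\quad
B_1=\sqrt{\frac{\a\b^rA^{r-1}}{(2\pi)^r}}.
\]
Let $g_\a(x)=\inf_{s\ge0}e^{sx}\E e^{-sZ_E^\a}$, and define $g_\b$ likewise. For example, $g_1(x)=xe^{1-x}$ for $x\le1$ and $g_1(x)=1$ for $x\ge1$. Finally let
\[
\Psi(z)=ne^{-z}\prod_{i=1}^rg_\b\Big(\frac{zC_i}{\log n}\Big),\qquad
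t^*=\inf\Big\{t:\ \max_{z>0}\Psi(z)\,g_\a\Big(\frac{zt}{\log n}\Big)\ge1\Big\}.
\]

\begin{theorem}\label{th4}
Fix $r\ge1$ and $\a,\b>0$, and let the budgets be positive.
\begin{enumerate}[(a)]
\item If $\limsup_n\max_z\Psi(z)<1$, then w.h.p.\ the problem is infeasible.
\item If $\liminf_n\max_z\Psi(z)>1$, then w.h.p.\ $w^*(\bC)\approx t^*$. Moreover, let $t_n$ solve $\L(t_n,\bC)=1$ and let $\theta$ attain $h(t_n,\bC)$. Then $\theta_0=\Theta(\log n/t^*)$, and for fixed real $x$,
\[
\Pr\big(w^*(\bC)>t_n+x/\theta_0\big)=\E\exp\{-e^xW_\theta W_\theta'\}+o(1).
\]
\item If $n\U^{1/\b}\gg\log^{r/\b}n$ and all $C_i=o(\log n)$, then w.h.p.
\[
w^*(\bC)\approx\frac{\log^{r\a/\b+1}n}{B^\a n^\a\U^{\a/\b}}.
\]
\item If $n\U^{1/\b}\gg\log^{1+r/\b}n$ and all $C_i=o(\log^{1-\b}n)$, then for fixed real $x$,
\[
\Pr\Big(\big(Bn\U^{1/\b}w^*(\bC)^{1/\a}\big)^{1/A}>\log n+\frac r2\log\log n+x\Big)\to\E\exp\{-B_1e^xWW'\}.
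\]
Here $W,W'$ are independent copies of $\lim_m\sum_{|u|=m}e^{-x_u}$ for the walk on $(0,\infty)$ with intensity $z^{A-1}\dd z/\G(A)$.
\end{enumerate}
\end{theorem}
The hypotheses of \eqref{old} imply $\Psi(1)\to\infty$, so (b) covers all of that range. For exponential weights and costs, (c) reads\footnote{For $r=1$ and $\a=\b$, the constant in (c) is $1/(4\G(1+1/\a)^{2\a})$. For $\a<1$ this agrees with the two bounds derived in the sketch in the arXiv version of \cite{FT}, though not with the constant printed in its Theorem 2.}
\[
w^*(\bC)\approx\frac1{n\U}\left(\frac{\log n}{r+1}\right)^{r+1}.
\]

\section{Structure of the paper}
Sections \ref{poisson} to \ref{powers} prove Theorems \ref{th1} to \ref{th4} in turn. Section \ref{mgd} discusses which distributions satisfy (G) and (D). The appendix contains a quoted inequality and two calculations.

Several tools come from earlier work. We apply the Chen--Stein method after conditioning on the edges near the two endpoints, as Kistler, Schertzer and Schmidt \cite{KSS} did on the hypercube; see also \cite{MM}. A product of two martingale limits already governs the unconstrained problem in \cite{BH,BHH,DSS,MM}. The vector $\theta$ plays the role of the Lagrange multiplier of \cite{FT}. An entropy argument of Csisz\'ar \cite{Cs} takes the place of a local limit theorem, which is why we need no smoothness or non-lattice assumption.

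\section{Poisson approximation}\label{poisson}
The proof of Theorem \ref{th1} has four steps.
\begin{enumerate}[(i)]
\item We bound the number of overlapping pairs of feasible paths.
\item We expand $Y$ as an orthogonal series.
\item We show that long paths contribute to neither $N$ nor $Y$.
\item We expose two small trees at $1$ and $n$. Given these, the number of short feasible paths is nearly Poisson, with mean close to $Y$.
\end{enumerate}
Write $\l_k=\l_k(b)$ and $\l=\L(b)$. When $\l<\infty$, define
\[
f(x)=\L(b-x)/\l,\qquad x\ge0.
\]
This function is nonincreasing and takes values in $[0,1]$. Since $\int\l_k(b-x)\nu^{*s}(\dd x)=\l_{k+s}$,
\begin{equation}\label{intf}
\int f\,\dd\nu^{*s}\le1\qquad(s\ge0).
\end{equation}

\subsection{Pairs of paths}
Let $K$ be an integer with $K^3\le n/2$, to be chosen later. A path is {\em short} if it has at most $K$ edges. Let $P\ne Q$ be short paths in $\cP(1,n)$. Let their longest common initial and final segments have $a\ge0$ and $a'\ge0$ edges, and let $\s$ be the combined total of these two segments. Let $j$ be the number of other maximal runs of edges of $Q$ that lie in $P$. We call $(a,a',j)$ the {\em type} of $Q$.

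\begin{lemma}\label{pairs}
Given the vectors on $P$, the expected number of short feasible $Q$ of type $(a,a',j)$ with $l$ edges outside $P$ is at most $(K^3/n)^j\l_l(b-\s)$. The sum over $l$ is at most $(K^3/n)^j\l f(\s)$.
\end{lemma}
\begin{proof}
There are at most $K^{2j}$ choices for the $j$ runs, with their order and directions. The $l$ edges outside $P$ form $j+1$ gaps. There are at most $K^j$ choices for the lengths of the gaps and $n^{l-j-1}$ for their inner vertices. The $l$ new vectors are independent of those on $P$ and must sum to at most $b-\s$.
\end{proof}
In particular, the expected number of pairs of short feasible paths with $j\ge1$ is $O(\l^2K^5/n)$.

\subsection{An expansion of $Y$}
Let $\Xi_a=\sum_{|u|=a}\delta_{x_u}$, so that $\E\Xi_a=\nu^{*a}$. Put $\Delta_0=\delta_0$ and $\Delta_a=\Xi_a-\nu*\Xi_{a-1}$ for $a\ge1$. For bounded $g$ let
\[
I_{a,a'}(g)=\iint g(x,x')\,\Delta_a(\dd x)\Delta'_{a'}(\dd x').
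\]
For $a\ge1$, given the earlier generations, $\Delta_a$ is a compensated Poisson process of intensity $\nu*\Xi_{a-1}$. Applying this to each walk in turn, we see that terms with different $(a,a')$ are orthogonal, and that for finite sums
\begin{equation}\label{iso}
\E\Big(\sum_{a,a'}I_{a,a'}(g_{a,a'})\Big)^2=\sum_{a,a'}\iint g_{a,a'}^2\,\dd\nu^{*a}\dd\nu^{*a'}.
\end{equation}
Write $Y=\sum_{k\ge0}Y_k$, where
\begin{equation}\label{Yk}
Y_k=\frac1n\sum_{|u|+|v|=k}1_{\{x_u+x_v\le b\}}-\sum_{|u|+|v|=k-1}F(b-x_u-x_v).
\end{equation}
Substitute $\Xi_m=\sum_{a\le m}\nu^{*(m-a)}*\Delta_a$. The quantity $n^{-1}(\nu^{*(k-a-a')}*\Delta_a*\Delta'_{a'})([0,b])$ then occurs $k-a-a'+1$ times in the first part of \eqref{Yk} and $k-a-a'$ times in the second. Hence
\begin{equation}\label{expand}
Y_k=\sum_{a+a'\le k}I_{a,a'}\big(\l_{k-a-a'}(b-x-x')\big).
\end{equation}

\subsection{Long paths}
For the rest of this section assume the hypotheses of Theorem \ref{th1}, and let
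\[
\ell=\lceil(1+\l)\log^2n\rceil,\qquad K=\ell^5.
\]
Then $\l^2=o(K)$ and $K^{13}=o(n)$.

Call a vector {\em tiny} if it is at most $b/\ell$. We have $(nF(b/\ell))^\ell\le n\l_\ell\le n^2$, so $nF(b/\ell)\le1+o(1)$. A binomial or Poisson branching process with this mean reaches size $\ell$ with probability $o(1)$. So w.h.p.\ no path of $\ell$ tiny edges starts at $1$, and in both walks every particle of generation at least $\ell$ has a non-tiny step among its first $\ell$. We work on this event.

A sequence of $k>K$ vectors with sum at most $b$ has at most $d\ell$ non-tiny terms. Measure such sequences by $\nu^{\otimes k}$. By symmetry, the proportion with a non-tiny term among the first $\ell$ is $O(\ell^2/k)$. The proportion with one among the first $\ell$ and one among the last $\ell$ is $O(\ell^4/k^2)$. On our event, the expected number of feasible paths that are not short is therefore $O(\l\ell^2/K)=o(1)$.

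In either part of \eqref{Yk}, each choice of $(|u|,|v|)$ contributes $\l_k$ in expectation. To see this, list the steps of $u$, then the extra step represented by $F$ if there is one, and then the steps of $v$ in reverse. There are $O(\ell)$ choices with $\min\{|u|,|v|\}<\ell$, and $O(k)$ others. So on our event $\sum_{k>K}|Y_k|$ has expectation at most
\[
\sum_{k>K}\l_k\cdot O\Big(\ell\cdot\frac{\ell^2}k+k\cdot\frac{\ell^4}{k^2}\Big)=O(\l/\ell)=o(1).
\]

\subsection{Short paths}
Let $\cD=\{x\ge0:f(x)\ge K^{-3}\}$. This is a down-set, and \eqref{intf} gives
\begin{equation}\label{Dsmall}
\nu^{*s}(\cD)\le K^3\qquad(s\ge0).
\end{equation}
Let $T$ be the set of short paths that start at $1$ and have total in $\cD$, including the trivial path. Define $T'$ in the same way from $n$. By \eqref{Dsmall}, $\E|T|=O(K^4)$. Let $\cE$ be the event that the paths of $T\cup T'$ end at distinct vertices and number at most $K^5$. On $\cE$ we regard $T,T'$ as disjoint rooted trees with combined vertex set $R$. We write $|u|$ and $x_u$ for the length and total of the path ending at $u$.

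Reveal $T$ and $T'$ breadth first. While at most $K^5$ vertices have been found, a vertex $u$ with $|u|<K$ receives $Bin(n-O(K^5),p)$ new children, where $p=\Pr(x_u+X\in\cD)\le K^3/n$. Its path extends to a vertex already found with probability $O(K^5p)$. A particle at $x_u$ has $\Po(np)$ children in $\cD$, with the same distribution of steps. We can therefore couple the graph with the walks, with error $O(K^8/n)$ per vertex. Thus w.h.p.\ $\cE$ holds and $T,T'$ coincide with the sets of particles in $\cD$ of generation at most $K$.

On $\cE$, a {\em candidate} is a short path that follows $T$ from $1$ to some $u$, then has a {\em middle part} from $u$ to some $v\in T'$ with no inner vertex in $R$, and then follows $T'$ to $n$. Let $N'$ count the feasible candidates, with $N'=0$ off $\cE$.

We claim that $N=N'$ w.h.p. Suppose that $\cE$ holds and a short feasible path $P$ is not a candidate. Remove its longest initial segment in $T$ and its longest final segment in $T'$. What remains has an inner vertex in $R$, and the tree path to this vertex is not contained in $P$. So two vertices of $P$ are joined by a short path that is edge-disjoint from $P$ and has total in $\cD$. By \eqref{Dsmall}, the expected number of short feasible $P$ with this property is $O(\l K^6/n)=o(1)$. This proves the claim.

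\medskip\noindent
{\bf The conditional mean.} Condition on $T,T'$ and the vectors on their edges, and let $Y'$ be the conditional mean of $N'$. Note that $\E Y'\le\l$. On $\cE$, the edges that can occur in middle parts are independent. Each such edge $e$ is conditioned only on $x_u+X(e)\notin\cD$ for its endpoints $u\in R$. Hence
\begin{equation}\label{mean}
Y'=\Big(1+O\Big(\frac{K^6}n\Big)\Big)\sum_{\substack{u\in T\\v\in T'}}\sum_{k=1}^{K-|u|-|v|}n^{k-1}
\Pr\left(\begin{array}{c}S_k\le b-x_u-x_v,\\ x_u+X_1\notin\cD,\ x_v+X_k\notin\cD\end{array}\right).
\end{equation}
Obtain $\widetilde Y$ from $\sum_{k\le K}Y_k$ by multiplying every integrand in \eqref{expand} by $1_\cD(x)1_\cD(x')$. Where this factor vanishes we have $f(x+x')<K^{-3}$. So \eqref{intf} and \eqref{iso} give
\[
\E\Big(\sum_{k\le K}Y_k-\widetilde Y\Big)^2\le(K+1)^2\l^2K^{-3}=o(1).
\]
Now write out $\widetilde Y$ using the definition of $\Delta_a$. As $\cD$ is a down-set, only particles $u\in T$ and $v\in T'$ contribute. For each $k\le K-|u|-|v|$, the pair $(u,v)$ contributes
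\[
n^{k-1}\E\Big[1_{\{S_k\le b-x_u-x_v\}}\big(1-1_{\{k\ge1\}}(\chi+\chi')+1_{\{k\ge2\}}\chi\chi'\big)\Big],
\]
where $\chi=1_\cD(x_u+X_1)$ and $\chi'=1_\cD(x_v+X_k)$. For $k\ge2$ this is the summand in \eqref{mean}. The terms $k=0,1$ cause a discrepancy of $O(K^3/n)$ per pair, and so $O(K^{13}/n)$ in all. We conclude that
\begin{equation}\label{close}
Y'-Y\to0\quad\text{in probability}.
\end{equation}

\noindent
{\bf The conditional distribution.} We apply Lemma \ref{CS} under the same conditioning. Two candidates are neighbours if their middle parts share an edge.

If the middle part of $P$ is a single edge, then $P$ has no neighbour and is feasible with probability at most $2F(b)$. Otherwise $P$ and all its neighbours pass through one of the at most $K$ vertices of $P$ outside $R$. By symmetry, the candidates through a given vertex outside $R$ contribute at most $2KY'/n$ to $Y'$. So
\[
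\Sigma_1\le Y'\big(2F(b)+2K^2Y'/n\big),
\]
and the bracket tends to $0$ in probability.

Next let $P,Q$ be feasible neighbours with $j=0$. Their common initial or final segment contains the first or last edge of the middle part of $P$. Hence $\s\notin\cD$, that is, $f(\s)<K^{-3}$. Lemma \ref{pairs} now bounds the unconditional expectation:
\[
\E(\Sigma_21_\cE)\le\l^2\big(K^2\cdot K^{-3}+O(K^5/n)\big)=o(1).
\]
It follows that $\tv(N,\Po(Y'))\to0$, and by \eqref{close} we may replace $Y'$ by $Y^+$. Finally, $\E e^{-Y'}\ge e^{-\l}$ by Jensen's inequality. Theorem \ref{th1} follows.\qed

\section{Upper Bound}\label{upper}
Assume (G). From now on let $\ell=\lceil\log^2n\rceil$ and $K=\ell^2$, and in this section write $L=L(2)$. Call $b$ {\em moderate} if $nF(b/\ell)<2$. Note that
\begin{equation}\label{immod}
n\l_\ell\ge2^\ell\quad\text{if $b$ is not moderate.}
\end{equation}

\subsection{The second moment}
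Let $b$ be moderate, so that $nF(b/(L\ell))<1/2$. If $k\ge4dL\ell$, then at least three quarters of any $k$ vectors with sum at most $b$ are at most $b/(L\ell)$. By symmetry, $\l_k\le\frac43\cdot\frac12\l_{k-1}$ for such $k$. Therefore
\begin{equation}\label{tail}
\l<\infty\quad\text{and}\quad\sum_{k>K}\l_k=o(\l).
\end{equation}

We describe a typical feasible path by a random sequence $(\xi_1,\ldots,\xi_H)$. Let $\Pr(H=k)=\l_k/\l$. Given $H=k$, let the sequence be $(X_1,\ldots,X_k)$ conditioned on $S_k\le b$. Put $\s_s=\xi_1+\cdots+\xi_s$. On the event $H\ge s$, the first $s$ terms have density $f(x_1+\cdots+x_s)$ with respect to $\nu^{\otimes s}$. Let
\[
q_s=\int f^2\,\dd\nu^{*s}=\E\big(f(\s_s);H\ge s\big).
\]

\begin{lemma}\label{decay}
For integers $m\ge1$ and $s\ge10dm$,
\[
\Pr\big(H\ge s,\ nF(\s_s/m)<1/2\big)\le2^{-s/3}.
\]
Moreover, $q_s\le2^{-s/3}+2^{-\lfloor s/(10dL)\rfloor}$ for all $s$.
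\end{lemma}
\begin{proof}
Given $x_1,\ldots,x_s$, choose a set $I$ of $dm$ indices that contains, for each coordinate, the indices of $m$ largest values. Let $z$ be the vector whose $i$th coordinate is the $m$th largest $i$th coordinate among $(x_l)_{l\in I}$. Then $mz\le x_1+\cdots+x_s$, and $x_l\le z$ for all $l\notin I$. On the event in question, $nF(z)<1/2$.

Fix $I$ and bound the density by $f(\sum_{l\in I}x_l)$. Since $z$ depends only on $(x_l)_{l\in I}$, integrating out the other variables gives a factor of at most $2^{-(s-dm)}$. By \eqref{intf}, the probability is at most $\binom s{dm}2^{-(s-dm)}\le2^{0.47s-0.9s}$.

For the second claim we may assume $j=\lfloor s/(10dL)\rfloor\ge1$. Take $m=Lj$. If $nF(\s_s/m)\ge1/2$ then $nF(\s_s/j)\ge2$, and so $\nu^{*j}([0,\s_s])\ge2^j$. Then \eqref{intf} gives $f(\s_s)\le2^{-j}$.
\end{proof}

For $0<\eta\le1$, let $N_\eta$ count the short feasible paths whose first and last edges $e$ both satisfy $f(X(e))\le\eta$. Edge-disjoint paths are independent. In Lemma \ref{pairs}, each type with $j=0$ and $a+a'=s\ge1$ contributes at most $\l^2\min\{q_s,\eta\}$ after summing over $P$. Hence
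\begin{equation}\label{var}
\Var N_\eta\le\l+\l^2\Big(\sum_{s\ge1}(s+1)\min\{q_s,\eta\}+o(1)\Big).
\end{equation}
By Lemma \ref{decay} the sum is bounded in terms of $d$ and $L$, and it tends to $0$ as $\eta\to0$.

\subsection{Proof of Theorem \ref{th2}}
We may pass to subsequences. So assume that each $\l_k$ has a limit in $[0,\infty]$, and that one of the following cases holds for all $n$. In each case we assume that the earlier ones do not apply.

\medskip\noindent
{\bf Case 1: $b$ is not moderate.} By (G), the edges with $X(e)\le b/\log n$ form a graph $G_{n,p}$ with $np\to\infty$. In this graph the distance from $1$ to $n$ is w.h.p.\ $o(\log n)$, which gives a feasible path.

\medskip\noindent
{\bf Case 2: $\l_k\to\infty$ for some fixed $k$.} Take the least such $k$ and count feasible paths with exactly $k$ edges. The mean is $\approx\l_k$. If two such paths overlap, then $l<k$ in Lemma \ref{pairs}, and $\l_l=O(1)$. So the variance is $O(\l_k)$ and Chebyshev's inequality applies.

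\medskip
In the remaining cases $H\to\infty$ in probability.

\medskip\noindent
{\bf Case 3: $\Pr(f(\xi_1)\le\eta)\ge\delta$ for some $\eta\to0$ and fixed $\delta>0$.} Let $\zeta$ be the proportion of the $\xi_i$ with $f(\xi_i)\le\eta$. By exchangeability, $\xi_1$ and $\xi_H$ both have this property with probability $\E\zeta^2-o(1)\ge\delta^2-o(1)$. So $\E N_\eta=\Omega(\l)$ by \eqref{tail}, while $\Var N_\eta=o(\l^2)$ by \eqref{var}.

\medskip\noindent
{\bf Case 4: $1/f(\xi_1)$ is tight.} Fix a large $M$, and let $m=2L(M)$ and $s=10dm$. Since $\nu(f\ge\eta)\le1/\eta$,
\[
\Pr(H\ge s,\ f(\s_s)<\e)\le s\Pr(f(\xi_1)<\eta)+\e\eta^{-s}.
\]
Choose constants $\eta$ and then $\e$ to make this less than $1/2$. By Lemma \ref{decay}, there is then a vector $\s$ with $f(\s)\ge\e$ and $nF(\s/m)\ge1/2$. Thus $nF(\s/2)\ge M$, and $b'=b-\s$ is moderate with $\l'=\L(b')\to\infty$.

Expose the edges at $1$ and $n$. With probability $1-O(1/M)$ there are disjoint sets $V_1,V_2\subseteq\{2,\ldots,n-1\}$ of size $\lfloor M/4\rfloor$, joined to $1$ and $n$ respectively by edges with $X(e)\le\s/2$. For $u\in V_1$ and $v\in V_2$, let $N_{uv}$ count the short $u$--$v$ paths with total at most $b'$ and no inner vertex in $V_1\cup V_2\cup\{1,n\}$.

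We have $\E N_{uv}\approx\l'$. By \eqref{var} with $\eta=1$, $\E N_{uv}^2=O(\l'^2)$, with a constant independent of $M$. If $u\ne u'$ and $v\ne v'$, then the count in Lemma \ref{pairs} with $a=a'=0$ and $j\ge1$ bounds the covariance of $N_{uv}$ and $N_{u'v'}$ by $o(\l'^2)$. There are $O(M^3)$ other covariances, each $O(\l'^2)$. So $\sum N_{uv}>0$ with probability $1-O(1/M)-o(1)$, and then $N>0$. Since $M$ is arbitrary, the theorem follows.\qed

\section{The product form}
Assume (G) and (D), and let $b>0$. If $\f(\theta)=1$, then $\rho(\dd x)=e^{-\theta\cdot x}\nu(\dd x)$ is a probability measure. We show that the first few terms of a typical feasible sequence are close to independent samples from $\rho$.

\begin{lemma}\label{tilt}
Uniformly over $\theta\ge0$ with $\f(\theta)=1$,
\[
\f(\theta/2)=O(1),\qquad\f(2\theta)=1-\Omega(1),\qquad\tau:=\int\theta\cdot x\,\rho(\dd x)=\Theta(1).
\]
\end{lemma}
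\begin{proof}
Put $y_i=1/(d\theta_i)$, and interpret $F$ as a monotone limit if some $y_i$ is infinite. Then $nF(y)\le e\f(\theta)=e$, and $\nu(\theta\cdot x\le z)\le nF(dzy)$ for $z>0$. By (D), the latter is bounded by a fixed polynomial in $z$. This gives $\f(\theta/2)=O(1)$, so $\theta\cdot x$ has a bounded exponential moment under $\rho$.

By (G), $nF(y/L(3))\le1/2$. So $\theta\cdot x>1/(dL(3))$ with $\rho$-probability at least $1/2$. This gives the remaining bounds.
\end{proof}

For every $\theta\ge0$, Markov's inequality gives
\begin{equation}\label{chernoff}
n\l_k\le e^{\theta\cdot b}\f(\theta)^k.
\end{equation}
In particular $n\l_k\le e^{h(b)}$. By \eqref{immod}, $b$ is moderate whenever $h(b)=O(\log n)$ or $\l\le n$.

\begin{lemma}\label{ld}
Let $b$ be moderate and $h=h(b)$. Then $\log(n\l)\le h+O(\log\log n)$. If $h\to\infty$, then $h$ is attained at some $\theta$ with $\f(\theta)=1$, and $\log(n\l)\ge(1-o(1))h$.
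\end{lemma}
\begin{proof}
The upper bound follows from \eqref{tail} and \eqref{chernoff}. Since $\nu(\{0\})<1/2$, the closed set $\{\f\le1\}$ is nonempty, and as $b>0$ a minimiser $\theta$ exists. Any $\theta'\ge0$ with $\theta'\cdot b=h>0$ has $\f(\theta')\ge1$, since otherwise it could be scaled down. In particular $\f(\theta)=1$.

Apply this observation to $\theta'=(1-zb_i/h)\theta+z{\bf e}_i$, where ${\bf e}_i$ is the $i$th unit vector, and differentiate at $z=0^+$ using monotone convergence. We obtain
\[
\int x\,\rho(\dd x)\le y:=\tau b/h.
\]
Fix a small $\e>0$, and let $R$ be a large constant. Let $\rho'$ be $\rho$ conditioned on $x\le Ry$, an event of probability at least $1-d/R$. The mean of $\rho'$ is at most $y/(1-d/R)$. By Cauchy--Schwarz and Lemma \ref{tilt}, the mean of $\theta\cdot x$ under $\rho'$ is at least $\tau-O(R^{-1/2})$.

Let $k=\lfloor(1-\e)h/\tau\rfloor=\Theta(h)$. By Chebyshev's inequality, the sum $S$ of $k$ independent samples from $\rho'$ w.h.p.\ satisfies $S\le b$ and $\theta\cdot S\ge(1-2\e)h$. Hence, for $R$ large enough,
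\[
n\l_k=\int_{x\le b}e^{\theta\cdot x}\rho^{*k}(\dd x)\ge\tfrac12(1-d/R)^ke^{(1-2\e)h}\ge e^{(1-3\e)h}.\qedhere
\]
\end{proof}

\begin{lemma}\label{gibbs}
Suppose that $|\log\l|=o(\log n)$, $\f(\theta)=1$ and $\theta\cdot b\approx\log n$. Then $F(b)\to0$, and for each fixed $s\ge1$,
\[
\int|f(x)-e^{-\theta\cdot x}|\,\nu^{*s}(\dd x)\to0.
\]
\end{lemma}
\begin{proof}
Applying \eqref{chernoff} at $\theta/2$ gives $\l_k\le n^{-1/2+o(1)}e^{O(k)}$. So $F(b)=\l_1\to0$. Together with \eqref{tail}, this shows that for some fixed $\delta>0$, w.h.p.\ $H$ takes a value $k$ with
\[
\delta\log n\le k\le K\quad\text{and}\quad\l_k\ge\l/K^2.
\]
Given such a value, $(\xi_1,\ldots,\xi_k)$ has density at most $e^{\theta\cdot b}/(n\l_k)=e^{o(k)}$ with respect to $\rho^{\otimes k}$. Its relative entropy is therefore $o(k)$.

Relative entropy with respect to a product measure is superadditive over disjoint blocks of coordinates. There are $\lfloor k/s\rfloor$ disjoint blocks of $s$ terms, all with the same law. So $(\xi_1,\ldots,\xi_s)$ has relative entropy $o(1)$ with respect to $\rho^{\otimes s}$. By Pinsker's inequality, the law of $\s_s$ is within $o(1)$ of $\rho^{*s}$ in total variation. Averaging over $k$ gives the claim.
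\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
(a) By Lemma \ref{ld} and \eqref{immod}, $\l\to0$ in the first case and $\l\to\infty$ in the second. Apply the first moment bound and Theorem \ref{th2}.

(b) Lemma \ref{ld} gives $h(b)\approx\log n$ and supplies $\theta$. For any $\theta$ as in the statement, $W_\theta=\sum_a\int e^{-\theta\cdot x}\Delta_a(\dd x)$. Summing \eqref{expand} gives $Y=\l\sum_{a,a'}I_{a,a'}(f(x+x'))$, where almost surely only finitely many terms are nonzero. By \eqref{iso} and Fatou's lemma,
\[
\E(Y-\l W_\theta W'_\theta)^2\le\l^2\sum_{s\ge1}(s+1)\int\big(f(x)-e^{-\theta\cdot x}\big)^2\nu^{*s}(\dd x).
\]
Each integral tends to $0$ by Lemma \ref{gibbs}. It is also at most $q_s+\f(2\theta)^s$, which decays geometrically, uniformly in $n$, by Lemmas \ref{decay} and \ref{tilt}. So the sum is $o(1)$, and Theorem \ref{th1} finishes the proof.
\end{proof}

\section{Powers of exponentials}\label{powers}
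We now prove Theorem \ref{th4}. Conditions (G) and (D) hold by example (i) of Section \ref{mgd}. We use the properties of $g_\a$ and $g_\b$ listed in Lemma \ref{gprop}.

\subsection{The asymptotic value}
Let $\Phi(b)=\max_z\Psi(z)g_\a(zt/\log n)$. By Lemma \ref{gprop}, the maximum is attained at some $z\le A$, and $\Phi(sb)\le s^A\Phi(b)$ for $s\ge1$. The constraint $\log\f(\theta)\le0$ is convex and strictly feasible, so Lagrangean duality gives
\[
h(b)=\max_{k>0}\inf_{\theta\ge0}\big(\theta\cdot b+k\log\f(\theta)\big)
=\max_{k>0}\,k\log\Big(ng_\a(t/k)\prod_{i=1}^rg_\b(C_i/k)\Big).
\]
Putting $k=\log n/z$, we see that $h(b)\ge\log n$ if and only if $\Phi(b)\ge1$. Since $h(sb)=sh(b)$, it follows that for $s\ge1$,
\begin{equation}\label{dual}
\Phi(b)\ge s^A\ \Rightarrow\ h(b)\ge s\log n,\qquad\Phi(b)<s^{-A}\ \Rightarrow\ h(b)<s^{-1}\log n.
\end{equation}
For (a), choose $t$ so large that $\Pr(t<w^*(\bC)<\infty)\le1/n$. As $\Phi(b)\le\max\Psi$, the claim follows from \eqref{dual} and Theorem \ref{th3}(a).

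For (b), fix $\delta>0$ such that $\max\Psi\ge e^{2\delta}$ for large $n$. Since $\Psi(z+\delta)\ge e^{-\delta}\Psi(z)$, some $z\ge\delta$ has $\Psi(z)\ge e^\delta$. So $\Phi(t,\bC)\ge e^\delta$ at $t=\delta^{-1}\G(1+\a)\log n$, and in particular $t^*=O(\log n)$. If $t^*/\log n$ is below a suitable constant, then the asymptotic form of $g_\a$ gives $\Phi(2t^*,\bC)\ge2^{1/(2\a)}$. So in all cases \eqref{dual} gives a constant $R\ge2$ with
\begin{equation}\label{slope}
h(Rt^*,\bC)\ge(1+\Omega(1))\log n.
\end{equation}
The function $t\mapsto h(t,\bC)$ is concave and equals $\log n$ at $t^*$. By \eqref{slope}, it is at least $(1+\Omega(\e))\log n$ at $(1+\e)t^*$ and at most $(1-\Omega(\e))\log n$ at $(1-\e)t^*$. Theorem \ref{th3}(a) now gives $w^*(\bC)\approx t^*$. Its proof, with the continuity of $\L$, also shows that $t_n$ exists and $t_n\approx t^*$.

For (c), note that $\Psi(1)=\Theta(n\prod_i\min\{1,C_i/\log n\}^{1/\b})\to\infty$. So (b) applies and $t^*=o(\log n)$. We may now use the asymptotic forms of $g_\a$ and $g_\b$ for all $z\le A$. As $\max_zz^Ae^{-z}=(A/e)^A$,
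\[
1=\Phi(t^*,\bC)\approx\frac{Bn\U^{1/\b}(t^*)^{1/\a}}{\log^An},
\]
which proves (c).

\subsection{Fluctuations}
We finish (b). Let $b=(t_n,\bC)$. We have $h(Rt^*,\bC)\le h(b)+\theta_0Rt^*$ and $\theta_0t_n\le h(b)\approx\log n$. With \eqref{slope} this gives $\theta_0=\Theta(\log n/t^*)$, and so $\theta_0=\Omega(1)$.

Let $b'=(t_n+x/\theta_0,\bC)$. Then $b'\approx b$ coordinatewise, so $h(b')\approx\log n$ and $|\log\L(b')|=o(\log n)$ by Lemma \ref{ld}. Apply Lemma \ref{gibbs} with $s=1$ to both $b$ and $b'$, with the same $\theta$. For all $\xi$ outside a set of $\rho$-measure $o(1)$,
\[
\L(b-\xi)\approx e^{-\theta\cdot\xi}\quad\text{and}\quad\L(b'-\xi)\approx\L(b')e^{-\theta\cdot\xi}.
\]
Under $\rho$ the coordinates are independent. The weight coordinate, multiplied by $\theta_0$, has density proportional to $z^{\g_0-1}e^{-z-(z/\theta_0)^{\g_0}}$. This density is $\Theta(1)$ on any compact subset of $(0,\infty)$. So we can choose $\xi$ such that both $\xi$ and $\xi'=\xi+b'-b$ avoid the exceptional set. Since $b-\xi=b'-\xi'$, we get $\L(b')\to e^x$. Theorem \ref{th3}(b) at $b'$ completes the proof of (b).

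For (d), let $J=\log n+\frac r2\log\log n+x$, and define $b=(t,\bC)$ by $Bn\U^{1/\b}t^{1/\a}=J^A$. The hypotheses say that $(b_i/\log n)^{\g_i}=o(1/\log n)$ for $0\le i\le r$. So $\L(b)\to B_1e^x$ by Lemma \ref{dirichlet}.

Take $\theta_i=s\g_iJ/(Ab_i)$. For fixed $s>0$ every $\theta_i$ tends to infinity, and
\[
\f(\theta)\approx n\prod_i\G(1+\g_i)\theta_i^{-\g_i}=s^{-A}.
\]
So $\f(\theta)=1$ for some $s\approx1$, and then $\theta\cdot b\approx\log n$. By Theorem \ref{th3}(b), it remains to show that $W_\theta\to W$ in distribution.

The image of $\nu$ under $\xi\mapsto\theta\cdot\xi$ has a density $m_n$ that tends pointwise to $m(z)=z^{A-1}/\G(A)$ and is at most $(1+o(1))m$. Hence $\int e^{-z}|m_n-m|\,\dd z\to0$. Couple the two one-dimensional walks so that they share the steps coming from the intensity $\min\{m_n,m\}$. For fixed $j$, the martingales at generation $j$ then differ by $o(1)$ in $L^1$. Each is within $O(e^{-\Omega(j)})$ of its limit in $L^2$, because the $a$th increments have variances $\f(2\theta)^a$ and $2^{-Aa}$. This proves (d).\qed

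\section{More general distributions}\label{mgd}
Let the law of $X$ be fixed. Suppose that there are constants $\e,\g,\kappa>0$ such that
\begin{equation}\label{small}
F(sy)\le\kappa s^\g F(y)\qquad\text{whenever }0<s\le1\text{ and }F(y)\le\e.
\end{equation}
Then (G) holds. Indeed, for large $n$, $nF(Ly)<M$ implies $nF(y)\le\kappa L^{-\g}M$, which is less than $1/2$ for large $L$. The same argument works if $K_n$ is replaced by $G_{n,p}$ with $np\to\infty$. Here are some examples.
\begin{enumerate}[(i)]
\item Let the coordinates be independent, with distribution functions $F_i(x)=\Theta(x^{\g_i})$ as $x\to0$, where $\g_i>0$. If $F(y)\le\e$ then some $F_i(y_i)\le\e^{1/d}$, so $y_i$ is small and \eqref{small} follows. Condition (D) holds because $F_i(2x)/F_i(x)$ is bounded. Both conditions persist for any law whose density with respect to this one is bounded above and away from zero.
\item Let $X$ be log-concave. Lata{\fontencoding{OT1}\selectfont\char32l}a \cite{Lat} proved that for each $\e<1$ there is $\kappa$ such that $\Pr(X\in sV)\le\kappa s\Pr(X\in V)$ for $0\le s\le1$ and all symmetric convex $V$ with $\Pr(X\in V)\le\e$. Taking $V=[-y,y]$ gives \eqref{small}. This includes a uniform $[0,1]$ weight with cost $c_1=1-w$.
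\item Let each coordinate be a nonnegative linear combination of the same $m$ independent exponentials. Then (G) holds by (ii), and a change of variables gives $F(2y)\le2^mF(y)$, so (D) holds too.
\item Let $w$ be exponential and let $c_1$ be an independent fair $0/1$ variable. Then $F(y)$ is within a factor $2$ of $1-e^{-y_0}$, so (G) and (D) hold. For $x\ge2a>0$ one finds
\[
h\Big(\frac{x\log n}n,a\log n\Big)\approx\Big(\frac x2+a+a\log\frac x{2a}\Big)\log n,
\]
and Theorem \ref{th3}(a) recovers \cite[Theorem 2]{BFP}.
\end{enumerate}

Theorem \ref{th3}(a) can fail without (D). If the coordinates are independent and uniform on $[1,2]$ and all $b_i=3/2$, then $h(b)\approx\frac32\log n$, but only the edge $\{1,n\}$ can be feasible. The next result shows that, among fixed continuous doubling laws, (G) is exactly the condition under which Theorem \ref{th2} holds.

\begin{proposition}\label{nec}
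Let $X\in(0,\infty)^d$ have a fixed law with continuous marginals that satisfies {\rm(D)} but not {\rm(G)}. Then along a subsequence there are $b$ with $\L(b)\to\infty$ and $\Pr(N=0)=\Omega(1)$.
\end{proposition}
An example is a weight with distribution function $1/\log(1/x)$ near $0$, together with independent exponential costs.
\begin{proof}
Negate (G) and replace $n$ by $4n$. Along a subsequence we obtain a constant $M$, numbers $L\to\infty$ with $L\le n$, and vectors $y>0$ such that $nF(y)\ge2$ and $nF(Ly)\le M$. The function $s\mapsto\L(sy)$ is finite by \eqref{chernoff}, continuous, and at least $2^{\lfloor s\rfloor}/n$. So there is $b=sy$ with $\L(b)=\sqrt L$ and $s\le3\log n$.

Take $\theta_i=1/(6dy_i)$. Then $\theta\cdot b\le\frac12\log n$, and (D) gives $\f(\theta)=O(1)$ as in Lemma \ref{tilt}. By \eqref{chernoff}, w.h.p.\ no feasible path has fewer than $\delta\log n$ edges, for some fixed $\delta>0$.

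At most $ds/L$ edges of a feasible path violate $X(e)\le Ly$. By symmetry, the expected number of feasible paths with at least $\delta\log n$ edges that begin with such an edge is $O(\L(b)/L)=o(1)$. But with probability at least $e^{-M}-o(1)$, no edge at vertex $1$ has $X(e)\le Ly$.
\end{proof}

\section{Conclusion}
For the path problem, the constant-factor estimate \eqref{old} can be replaced by an asymptotic value and a limit law, and independence of weights and costs is not needed. We have not considered the matching and tour problems of \cite{FPST}.

Two situations lie outside our theorems. One is when the edge $\{1,n\}$ is feasible with probability bounded away from zero and Theorem \ref{th2} does not apply. The other is when (G) fails and $\L(b)>n^{1/100}$. We made no attempt to optimise this exponent, and it would be interesting to know how far the formula of Theorem \ref{th1} extends.

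\appendix
\section{Auxiliary Lemmas}
The first lemma is the Chen--Stein bound; see \cite{AGG} and \cite[Theorem 1.A]{BHJ}.
\begin{lemma}\label{CS}
Let $(I_P)$ be finitely many indicators with means $p_P$, and let $\mu=\sum p_P$. Let $\sim$ be a symmetric, irreflexive neighbour relation such that each $I_P$ is independent of $(I_Q:Q\ne P,\ Q\not\sim P)$. Put
\[
\Sigma_1=\sum_Pp_P\Big(p_P+\sum_{Q\sim P}p_Q\Big),\qquad\Sigma_2=\sum_P\sum_{Q\sim P}\E(I_PI_Q).
\]
Then $\tv(\sum I_P,\Po(\mu))\le\min\{1,1/\mu\}(\Sigma_1+\Sigma_2)$.
\end{lemma}

\begin{lemma}\label{gprop}
Let $\a>0$ and $\g=1/\a$. On $(0,\infty)$ the function $g_\a$ is positive, continuous and nondecreasing, and it equals $1$ for $x\ge\G(1+\a)$. Moreover,
\[
g_\a(sx)\le s^\g g_\a(x)\quad(s\ge1),\qquad g_\a(x)\approx\G(1+\g)(ex/\g)^\g\quad(x\to0).
\]
\end{lemma}
\begin{proof}
Let $\psi(z)=\E e^{-zZ_E^\a}$. Then $z^\g\psi(z)=\int_0^\infty\g y^{\g-1}e^{-y-(y/z)^\g}\dd y$ increases to $\G(1+\g)$ as $z\to\infty$. Monotonicity gives $\psi(z/s)\le s^\g\psi(z)$ and hence the inequality. As $x\to0$ the minimiser of $e^{zx}\psi(z)$ tends to infinity, and $\min_ze^{zx}z^{-\g}=(ex/\g)^\g$. This gives the asymptotic form. Finally, $\log g_\a$ is a finite infimum of nondecreasing affine functions, and Jensen's inequality gives $g_\a(x)=1$ for $x\ge\E Z_E^\a=\G(1+\a)$.
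\end{proof}

\begin{lemma}\label{dirichlet}
In the setting of Theorem \ref{th4}, suppose that $J=(Bn\prod_{i=0}^rb_i^{\g_i})^{1/A}\approx\log n$ and that $(b_i/\log n)^{\g_i}=o(1/\log n)$ for all $i$. Then $n\L(b)\approx B_1e^JJ^{-r/2}$.
\end{lemma}
\begin{proof}
Coordinate $i$ has density $\g_ix^{\g_i-1}e^{-x^{\g_i}}$. Drop the exponential factors. Dirichlet's integral and Stirling's formula then give, for $k\ge1$,
\[
n\l_k\le\prod_{i=0}^r\frac{(\g_iJ/A)^{k\g_i}}{\G(1+k\g_i)}
=\Big(1+O\Big(\frac1k\Big)\Big)\Big(\frac{eJ}{Ak}\Big)^{Ak}\prod_{i=0}^r(2\pi k\g_i)^{-1/2}.
\]
For $|Ak-J|\le J^{0.6}$ we have $(eJ/Ak)^{Ak}\approx e^{J-(Ak-J)^2/2J}$. The other terms are negligible, by concavity of $k\mapsto Ak\log(eJ/Ak)$. So the upper bounds sum to
\[
(1+o(1))\,e^J\,\frac{\sqrt{2\pi J}}A\prod_{i=0}^r\Big(\frac{2\pi J\g_i}A\Big)^{-1/2}\approx B_1e^JJ^{-r/2}.
\]
Under the normalised Dirichlet measure, coordinate $i$ of each step is $b_i$ times a Beta$(\g_i,(k-1)\g_i+1)$ variable, whose $\g_i$th moment is $O(k^{-\g_i})$. Restoring the exponential factors therefore multiplies the $k$th term by $1-O(\sum_ik(b_i/k)^{\g_i})$. This is $1-o(1)$ for $k=\Theta(\log n)$.
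\end{proof}

\begin{thebibliography}{99}
\bibitem{AGG} R. Arratia, L. Goldstein and L. Gordon, Two moments suffice for Poisson approximations: the Chen--Stein method, {\em Annals of Probability} 17 (1989) 9--25.
\bibitem{BHJ} A.D. Barbour, L. Holst and S. Janson, {\em Poisson Approximation}, Oxford University Press, 1992.
\bibitem{BFP} P. Bennett, A. Frieze and W. Pegden, Expected cost in combinatorial optimization under color constraints, arXiv:2608.03608.
\bibitem{BH} S. Bhamidi and R. van der Hofstad, Weak disorder asymptotics in the stochastic mean-field model of distance, {\em Annals of Applied Probability} 22 (2012) 29--69.
\bibitem{BHH} S. Bhamidi, R. van der Hofstad and G. Hooghiemstra, Universality for first passage percolation on sparse random graphs, {\em Annals of Probability} 45 (2017) 2568--2630.
\bibitem{Big} J.D. Biggins, Martingale convergence in the branching random walk, {\em Journal of Applied Probability} 14 (1977) 25--37.
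\bibitem{Cs} I. Csisz\'ar, Sanov property, generalized $I$-projection and a conditional limit theorem, {\em Annals of Probability} 12 (1984) 768--793.
\bibitem{DSS} F. Daly, M. Schulte and S. Shneer, First passage percolation on Erd\H{o}s--R\'enyi graphs with general weights, arXiv:2308.12149.
\bibitem{EGHN} M. Eckhoff, J. Goodman, R. van der Hofstad and F.R. Nardi, Long paths in first passage percolation on the complete graph II. Global branching dynamics, arXiv:1512.06145.
\bibitem{FPST} A. Frieze, W. Pegden, G. Sorkin and T. Tkocz, Minimum-weight combinatorial structures under random cost-constraints, arXiv:1910.08977.
\bibitem{FT} A. Frieze and T. Tkocz, Shortest paths with a cost constraint: a probabilistic analysis, arXiv:2005.12241.
\bibitem{Jan} S. Janson, One, two and three times $\log n/n$ for paths in a complete graph with random weights, {\em Combinatorics, Probability and Computing} 8 (1999) 347--361.
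\bibitem{KSS} N. Kistler, A. Schertzer and M.A. Schmidt, Oriented first passage percolation in the mean field limit, 2. The extremal process, {\em Annals of Applied Probability} 30 (2020) 788--811.
\bibitem{Lat} R. Lata{\fontencoding{OT1}\selectfont\char32l}a, On the equivalence between geometric and arithmetic means for log-concave measures, in {\em Convex Geometric Analysis}, MSRI Publications 34 (1999) 123--127.
\bibitem{MM} H. Ma and P. Maillard, Minimum-weight path in a sparse Erd\H{o}s--R\'enyi graph with signed weights, arXiv:2511.22454.
\end{thebibliography}
\end{document}
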